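\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\sV}{{\sf V}}
\newcommand{\sG}{{\sf G}}
\newcommand{\sB}{{\sf B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Gt}{\mathcal{G}^{\rm t}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp conditions for Gibbs fields on unbounded degree graphs]
{Sharp conditions for existence and uniqueness of Gibbs random fields
with unbounded spins on unbounded degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Real-valued spins on a locally finite graph are considered, with pair
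potentials of growth at most $r$ and a single-spin potential of growth at
least $q>r$. Existence and uniqueness of Gibbs fields are both shown to be
decided by the least positive solution $h$ of
$h(x)^{q/r}=\sum_{y\sim x}[h(x)+h(y)]$. If $h$ is finite, the tempered Gibbs
fields of every such model form a non-void weakly compact set and obey
exponential estimates of optimal order. Otherwise, an explicit model has no
Gibbs field at any temperature. All the models have a unique tempered Gibbs
field at weak coupling if and only if bond percolation with edge
probabilities $1-\exp(-\eps[h(x)+h(y)])$ has only finite clusters for some
$\eps>0$. In the last part, the threshold for existence is located at doubly
exponential volume growth, and the uniqueness criterion is verified for
repulsive graphs and for Poisson geometric graphs.
\end{abstract}
\maketitle

\section{Introduction and paper overview}

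\subsection{Introduction}

A Gibbs random field on a graph is a family of random variables (spins), one
for each vertex, whose conditional laws in finite sets are prescribed by
interaction potentials, see \cite{Ge,GHM}. When the spins take finitely many
values, such a field exists on every locally finite graph. The geometry then
affects only the number of fields, in a way closely tied to percolation
\cite{GHM,Ha}. For real-valued spins, existence is already a problem. On
$\mathbb{Z}^d$ it was treated in \cite{LP,COPP}.

Unbounded spins on graphs of unbounded degree were taken up by Kondratiev,
Kozitsky and Pasurek \cite{KKP}. Let the pair potential grow at most as the
$r$th power of the spins, and the single-spin potential at least as the $q$th
power. Write $n(x)$ for the degree of $x$ and $|x|$ for its distance to a
root. By \cite[Theorems 2.3 and 3.1]{KKP}, the tempered Gibbs fields form a
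non-void weakly compact set and have uniformly bounded exponential moments,
provided that
\begin{equation}\label{old}
\sum_x e^{-\alpha|x|}\sum_{y\sim x}[n(x)n(y)]^\theta<\infty
\quad\text{and}\quad q>r+r/\theta
\end{equation}
for some $\alpha,\theta>0$. This forces the balls of the graph to grow at
most exponentially. The method was applied to random geometric graphs in
\cite{DKKP1}. More recently, Panagiotis and Veitch \cite{PV} proved
regularity and tightness on general graphs for interactions $J_{xy}uv$, with
boundary conditions of doubly exponential growth. Their hypotheses imply
$\sup_x\sum_y|J_{xy}|<\infty$, which for a constant nearest neighbor coupling
means bounded degree.

Uniqueness was left in \cite{KKP} for future work. The criterion of \cite{DP}
for non-compact spins needs bounded degree. On a class of unbounded degree
graphs, K\c{e}pa-Maksymowicz and Kozitsky \cite{KK} proved high-temperature
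uniqueness for random pair potentials which are bounded functions of the
spins, and pointed out that $J_{xy}uv$ with $u,v\in\mathbb{R}$ is not
covered. For unbounded spins on Poisson geometric graphs, non-uniqueness at
low temperatures is known \cite{DKKP2}, but we are not aware of a uniqueness
result. Three questions thus arise.
\begin{itemize}
\item On which graphs does every model with exponents $r$, $q$ have a Gibbs
field?
\item How large can the spins be, and what is the right notion of
temperedness?
\item On which graphs does weak coupling imply uniqueness?
\end{itemize}
We answer the first and the third question by necessary and sufficient
conditions, and the second by matching upper and lower bounds.

Several of our tools are borrowed. The scheme which combines a one-point
estimate with H\"older's inequality is that of \cite{KP,KKP}; we close it by
a nonlinear maximum principle in place of a weighted summation. The doubly
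exponential scale for boundary conditions, and its optimality, were found in
the bilinear case in \cite{PV}. The uniqueness proof uses bond variables of
Edwards--Sokal type \cite{ES}, the exchange of two replicas as in
\cite{DKP,KK}, and an added independent noise in the spirit of \cite{LSS}.
The non-uniqueness proof uses the random-cluster representation of the signs
and its usual comparison with independent percolation \cite{GHM}.

\subsection{The paper overview}

The models we consider have the formal Hamiltonian
\[
H(\omega)=\sum_{\langle x,y\rangle}W_{xy}(\omega(x),\omega(y))
+\sum_xV(\omega(x)).
\]
If $|\omega(x)|^r$ is of size $h(x)$, then the single-spin energy at $x$
balances the largest possible interaction energy when
\[
h(x)^{q/r}=\sum_{y\sim x}[h(x)+h(y)].
\]
Theorem \ref{Tbasic} says that this equation has a finite positive solution
exactly when all the models have Gibbs fields. In that case it gives
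compactness and exponential estimates with the exponent $q$. Theorem
\ref{Tuniq} characterizes uniqueness by an independent percolation model
built from $h$. Its proof rests on the observation that conditioning on bond
variables produces another model of the same class, to which Theorem
\ref{Tbasic} applies again.

Both theorems are stated in Section \ref{S2}. Section \ref{S3} discusses the
optimality of the tempered class, recovers the estimates of \cite{KKP}, and
examines potentials which do not depend on the edge. Upper bounds and
uniqueness are proved in Section \ref{S4}, lower bounds and counterexamples
in Section \ref{S5}. Section \ref{S6} is about graphs only: there the two
criteria are checked for concrete families.

\section{The setup and the basic theorems}\label{S2}

\subsection{The model}

Throughout, $\sG=(\sV,{\sf E})$ is an infinite, connected, locally finite
simple graph with path distance $\rho$ and root $o$. We put $|x|=\rho(o,x)$,
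$\sB(N,x)=\{y:\rho(x,y)\le N\}$ and $\sB_N=\sB(N,o)$. Exponents $0<r<q$ are
fixed, and
\[
\kappa=q/r,\qquad \kappa'=\kappa/(\kappa-1).
\]

\begin{assumption}\label{Ass}
A model is a pair $(W,V)$ with the following properties.
\begin{enumerate}
\item[(i)] $W=(W_{xy})_{x\sim y}$ is a family of continuous functions on
$\mathbb{R}^2$ with $W_{xy}(u,v)=W_{yx}(v,u)$ and
\[
\|W\|:=\sup_{x\sim y}\ \sup_{u,v}\frac{|W_{xy}(u,v)|}{1+|u|^r+|v|^r}<\infty .
\]
\item[(ii)] $V$ is continuous and $V(u)\ge a_V|u|^q-c_V$ for some
$a_V,c_V>0$.
\end{enumerate}
\end{assumption}

We call $W$ \emph{homogeneous} if all the $W_{xy}$ are one and the same
symmetric function, as in \cite{KKP}. By $V_q$ we denote the potential
$V_q(u)=|u|^q$.

\begin{definition}
Let $h_0\equiv1$ and $h_{N+1}(x)^\kappa=\sum_{y\sim x}[h_N(x)+h_N(y)]$. This
sequence increases, and its limit $h:\sV\to[1,\infty]$ is called the profile
of $\sG$.
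\end{definition}

Writing $h_{xy}=h(x)+h(y)$, we have
\begin{equation}\label{heq}
h(x)^\kappa=\sum_{y\sim x}h_{xy},\qquad n(x)\le h(x)^{\kappa-1},\qquad
h(y)\le h(x)^\kappa\quad(y\sim x).
\end{equation}
So $h$ is finite either everywhere or nowhere. Also
$n(x)\le h(o)^{(\kappa-1)\kappa^{|x|}}$, and hence
\begin{equation}\label{sphere}
\#\{x:|x|=N\}\le h(o)^{\kappa^N}.
\end{equation}
For $\varphi:\sV\to[1,\infty)$ and $C\ge1$, induction on $N$ gives the
comparison principle
\begin{equation}\label{comp}
\sum_{y\sim x}[\varphi(x)+\varphi(y)]\le C\varphi(x)^\kappa\ \text{ for all }x
\quad\Longrightarrow\quad h\le C^{1/(\kappa-1)}\varphi .
\end{equation}

\subsection{The basic results}

The space $\Omega=\mathbb{R}^{\sV}$ carries the product topology, and
probability measures on it the weak topology. We write $\mu(f)=\int f\dd\mu$.
For a finite non-void set $\Lambda$ (in symbols, $\Lambda\Subset\sV$) and
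$\xi\in\Omega$, let $\pi_\Lambda(\cdot|\xi)$ be the probability measure under
which $\omega=\xi$ off $\Lambda$ and $\omega_\Lambda$ has Lebesgue density
proportional to
\begin{equation}\label{spec}
\exp\Big(-\sum_{\langle x,y\rangle\in{\sf E}_\Lambda}
W_{xy}(\omega(x),\omega(y))-\sum_{x\in\Lambda}V(\omega(x))\Big).
\end{equation}
Here ${\sf E}_\Lambda$ consists of the edges with at least one endpoint in
$\Lambda$. These kernels are consistent: $\pi_\Lambda\pi_\Delta=\pi_\Lambda$
for $\Delta\subset\Lambda$. A \emph{Gibbs field} is a probability measure
$\mu$ with $\mu\pi_\Lambda=\mu$ for all $\Lambda\Subset\sV$. The set of Gibbs
fields is denoted by $\cG$.

If $h$ is finite, we measure the growth of a configuration by
\[
\ell(\omega)=\limsup_{|x|\to\infty}\kappa^{-|x|}
\log^+\big(|\omega(x)|^r/h(x)\big),
\]
and define the set of \emph{tempered} Gibbs fields as
\[
\Gt=\{\mu\in\cG:\ \ell(\omega)=0\ \ \mu\text{-a.s.}\}.
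\]
This set does not depend on the root. Every configuration with
$\log^+|\omega(x)|=o(\kappa^{|x|})$ has $\ell(\omega)=0$.

\begin{theorem}[{\sc Basic}]\label{Tbasic}
{\rm(a)} If $h$ is finite, then $\Gt$ is non-void and weakly compact for
every model. For $J>0$ and $\lambda\in(0,a_V)$ there is a constant $K$,
depending only on $\lambda,J,V,r,q$, such that whenever $\|W\|\le J$,
\begin{equation}\label{main}
\int_\Omega\exp\big(\lambda|\omega(x)|^q\big)\mu(\dd\omega)\le
\exp\big(Kh(x)^\kappa\big),\qquad x\in\sV,\ \mu\in\Gt .
\end{equation}

{\rm(b)} There is a homogeneous $W$, depending only on $r$ and $q$, such that
on every graph with infinite profile and for every $\beta>0$ the model
$(\beta W,V_q)$ has $\cG=\emptyset$.
\end{theorem}

For finite $h$, $\eps\ge0$ and $\gamma\in(0,1]$, let
$\mathbb{P}_{\eps,\gamma}$ be the independent bond percolation in which
$\langle x,y\rangle$ is open with probability $1-\exp(-\eps h_{xy}^\gamma)$.
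Put
\[
\eps_c(\gamma)=\sup\{\eps\ge0:\ \text{all clusters are finite }
\mathbb{P}_{\eps,\gamma}\text{-a.s.}\}\in[0,\infty].
\]
For $\gamma=1$ we write simply $\mathbb{P}_\eps$ and $\eps_c$.

\begin{theorem}[{\sc Uniqueness}]\label{Tuniq}
Let $h$ be finite.

{\rm(a)} For every $\eps>0$ there is $J_*(\eps)>0$, depending only on
$\eps,V,r,q$ and tending to infinity with $\eps$, with the following
property. If $\eps<\eps_c$ and $\|W\|\le J_*(\eps)$, then $\Gt$ has exactly
one element $\mu$. For bounded measurable $f_1,f_2$ depending on the spins in
$\Delta_1,\Delta_2\Subset\sV$, respectively,
\[
|\mu(f_1f_2)-\mu(f_1)\mu(f_2)|\le2\|f_1\|_\infty\|f_2\|_\infty\,
\mathbb{P}_\eps(\Delta_1\leftrightarrow\Delta_2).
\]

{\rm(b)} There is a $W$, with $\|W\|$ bounded by an absolute constant, such
that $(\beta W,V_q)$ has at least two tempered Gibbs fields whenever
$c\beta>\eps_c$. Here $c>0$ depends only on $r$, $q$ and $\min\{\beta,1\}$.

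Consequently, all models have a unique tempered Gibbs field at sufficiently
weak coupling if and only if $\eps_c>0$. They all have a unique one at every
coupling if and only if $\eps_c=\infty$.
\end{theorem}

A few remarks on the scope of these statements follow.
\begin{itemize}
\item The range $q>r$ cannot be enlarged. If $q\le r$ and the degree is
unbounded, some of the densities (\ref{spec}) are not integrable for $V=V_q$
and $W=-\beta(|u|^r+|v|^r)$. The case $W=0$ shows that (\ref{main}) can fail
for $\lambda=a_V$.
\item The profile is finite if $q/r>\limsup_N(\log|\sB_N|)^{1/N}$, and
infinite if the opposite strict inequality holds (Theorem \ref{Tgrowth}).
\item The criteria concern the whole class of Assumption \ref{Ass}. A
particular model may behave better than the worst one. For instance, for
bilinear interactions on bounded degree graphs the boundary conditions of
\cite{PV} may grow with the base $q-1$ in place of $\kappa=q/2$.
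\end{itemize}

\section{Extensions}\label{S3}

\subsection{More on temperedness}

For $s\ge0$, let $\cG_s$ consist of those $\mu\in\cG$ for which
$\ell(\omega)\le s$ almost surely. Thus $\cG_0=\Gt$.

\begin{theorem}[{\sc Extended}]\label{Text}
Let $h$ be finite.

{\rm(a)} Every $\cG_s$ is non-void and weakly compact. With $\lambda$ and $K$
as in Theorem \ref{Tbasic}, a Gibbs field $\mu$ lies in $\cG_s$ if and only
if
\begin{equation}\label{mains}
\log\mu\big(e^{\lambda|\omega(x)|^q}\big)\le
Kh(x)^\kappa\exp\big(s\kappa^{|x|+1}\big)\qquad\text{for all }x.
\end{equation}

{\rm(b)} For the models of Theorem \ref{Tbasic}(b), the union of all the
$\cG_s$ is not relatively compact. If moreover $\log h(x)=o(\kappa^{|x|})$,
the sets $\cG_s$ are pairwise distinct.

{\rm(c)} For the models of Theorem \ref{Tuniq}(b) and every $\beta>0$, there
are $\mu\in\Gt$ and $c'>0$ with $\mu(1+|\omega(x)|^q)\ge c'h(x)^\kappa$ for
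all $x$.
\end{theorem}

So $\Gt$ is exactly the set of Gibbs fields obeying (\ref{main}), and the
order $h(x)^\kappa$ in that estimate is optimal on every graph with finite
profile. Next we turn to the weighted spaces used in \cite{KKP}. Put
$w_\alpha(x)=e^{-\alpha|x|}$ and
$\|\omega\|_{p,\alpha}^p=\sum_x|\omega(x)|^pw_\alpha(x)$.

\begin{theorem}\label{Tlp}
Suppose that $\|n\|_{\kappa',\alpha}<\infty$ for some $\alpha>0$. Then $h$ is
finite, and for every $p\in(0,q]$,
\[
\Gt=\{\mu\in\cG:\ \|\omega\|_{p,\alpha}<\infty\ \ \mu\text{-a.s.}\}.
\]
Furthermore, $\sup_{\mu\in\Gt}\mu(\exp(\lambda\|\omega\|_{p,\alpha}^p))$ is
finite for all $\lambda>0$ if $p<q$, and for
$\lambda<a_V/\sum_xw_\alpha(x)$ if $p=q$.
\end{theorem}

\begin{proof}
Let $B=(1+e^\alpha)\|n\|_{\kappa',\alpha}$. By the recursion and H\"older's
inequality,
\[
\|h_{N+1}\|_{\kappa,\alpha}^\kappa\le(1+e^\alpha)\sum_xn(x)h_N(x)w_\alpha(x)
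\le B\|h_N\|_{\kappa,\alpha}.
\]
Thus all these norms are finite, and $h_N\le h_{N+1}$ gives
$\|h\|_{\kappa,\alpha}^{\kappa-1}\le B$. Put $\bar w=\sum_xw_\alpha(x)$. For
$\lambda\bar w<a_V$, apply H\"older's inequality with exponents
$w_\alpha(x)/\bar w$, and (\ref{main}) with $\lambda\bar w$ in place of
$\lambda$. This yields
\[
\mu\big(\exp(\lambda\|\omega\|^q_{q,\alpha})\big)\le
\exp\big(K\|h\|_{\kappa,\alpha}^\kappa/\bar w\big),\qquad\mu\in\Gt .
\]
The case $p<q$ follows, since $\lambda|u|^p-\lambda'|u|^q$ is bounded above
for every $\lambda'>0$. Conversely, $\|\omega\|_{p,\alpha}<\infty$ implies
$\ell(\omega)=0$.
\end{proof}

Condition (\ref{old}) gives $\kappa'<1+\theta$ and hence
$\|n\|_{\kappa',\alpha}<\infty$. Therefore Theorems \ref{Tbasic} and
\ref{Tlp} contain \cite[Theorems 2.3 and 3.1]{KKP}. They also show that the
sets $\cG_{p,\alpha}$ of that paper all coincide.

\subsection{More on homogeneous potentials}

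The existence criterion is sharp already among homogeneous potentials. The
potential in Theorem \ref{Tuniq}(b), however, depends on the edge. This
dependence can be traded for an arbitrarily small loss in the exponent, and
some loss is unavoidable.

\begin{theorem}\label{Thom}
{\rm(a)} For every $\gamma\in(0,1)$ there is a homogeneous $W$, depending
only on $\gamma,r,q$, such that on every graph with finite profile the model
$(\beta W,V_q)$ has at least two tempered Gibbs fields whenever
$c\beta>\eps_c(\gamma)$. Here $c>0$ depends only on $\gamma,r,q$ and
$\min\{\beta,1\}$.

{\rm(b)} There is a tree with finite profile and $\eps_c=0$ on which every
model with homogeneous $W$ has exactly one tempered Gibbs field.
\end{theorem}

For weak-coupling uniqueness of all homogeneous models, $\eps_c>0$ is thus
sufficient, and $\eps_c(\gamma)>0$ for all $\gamma<1$ is necessary. We do not
give an exact criterion for this subclass.

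\section{Properties of the local Gibbs specification}\label{S4}

In this section $h$ is finite, $\|W\|\le J$ and $\lambda\in(0,a_V)$. No
constant depends on the graph.

\subsection{Moment estimates}

We write $\pi_x$ for $\pi_{\{x\}}$.

\begin{lemma}\label{Lone}
There is $C_1=C_1(\lambda,J,V,r,q)$ such that, for all $x$ and $\xi$,
\[
\log\pi_x\big(e^{\lambda|\omega(x)|^q}\big|\xi\big)\le
C_1n(x)^{\kappa'}+2J\sum_{y\sim x}|\xi(y)|^r .
\]
\end{lemma}

\begin{proof}
Let $n=n(x)$ and $S=J\sum_{y\sim x}|\xi(y)|^r$. Then
$|\sum_{y\sim x}W_{xy}(u,\xi(y))|\le S+Jn(1+|u|^r)$. The integral to be
estimated is a ratio. Its denominator is at least
$e^{-S-2Jn}\int_{-1}^1e^{-V(u)}\dd u$, and its numerator is at most
\[
e^{S+Jn+c_V}\int_{\mathbb{R}}\exp\big(Jn|u|^r-(a_V-\lambda)|u|^q\big)\dd u .
\]
It remains to use Young's inequality in the form
$Jn|u|^r\le\frac12(a_V-\lambda)|u|^q+Cn^{\kappa'}$.
\end{proof}

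The following maximum principle will serve for lower bounds as well.

\begin{lemma}\label{Lmax}
Let $\Lambda\Subset\sV$, $A\ge1$, and let $\eta:\sV\to[0,\infty)$ satisfy
\[
\eta(x)^\kappa\le A\max\{1,\max_{y\sim x}\eta(y)\},\qquad x\in\Lambda .
\]
Then, for $x\in\Lambda$,
\[
\log^+\eta(x)\le\frac{\log A}{\kappa-1}+
\sup_{y\notin\Lambda}\kappa^{-\rho(x,y)}\log^+\eta(y).
\]
\end{lemma}

\begin{proof}
The function $\zeta=(\log^+\eta-\frac{\log A}{\kappa-1})_+$ obeys
$\kappa\zeta(x)\le\max_{y\sim x}\zeta(y)$ on $\Lambda$. If $\zeta(x)>0$,
start at $x$ and move repeatedly to a neighbor maximizing $\zeta$. While in
$\Lambda$, each step multiplies $\zeta$ by at least $\kappa$. As $\Lambda$ is
finite, the path reaches some $y\notin\Lambda$, and then
$\zeta(y)\ge\kappa^{\rho(x,y)}\zeta(x)$.
\end{proof}

\begin{lemma}\label{Lloc}
There is $K=K(\lambda,J,V,r,q)$ such that, for $x\in\Lambda\Subset\sV$ and
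$\xi\in\Omega$,
\[
\log\pi_\Lambda\big(e^{\lambda|\omega(x)|^q}\big|\xi\big)\le
Kh(x)^\kappa\exp\Big(\sup_{y\notin\Lambda}\kappa^{1-\rho(x,y)}
\log^+\frac{|\xi(y)|^r}{h(y)}\Big).
\]
\end{lemma}

\begin{proof}
Define $m(y)\ge0$ by
$\exp(\lambda m(y)^\kappa)=\pi_\Lambda(e^{\lambda|\omega(y)|^q}|\xi)$. It is
finite, and $m(y)=|\xi(y)|^r$ off $\Lambda$. Fix $x\in\Lambda$, and for
$y\sim x$ put $b_y=h(x)+m(y)$. We use the elementary inequality
\begin{equation}\label{el}
t\le b+b^{1-\kappa}t^\kappa,\qquad t\ge0,\ b>0,
\end{equation}
with $b=Lb_y$, where $L^{\kappa-1}=2J/\lambda$. It gives
\[
2J|\omega(y)|^r\le2JLb_y+b_y^{1-\kappa}\lambda|\omega(y)|^q .
\]
By (\ref{heq}), $\sum_{y\sim x}b_y^{1-\kappa}\le n(x)h(x)^{1-\kappa}\le1$ and
$n(x)^{\kappa'}\le h(x)^\kappa$. Now exponentiate the bound of Lemma
\ref{Lone} and integrate it against $\pi_\Lambda(\cdot|\xi)$. Consistency and
H\"older's inequality with the exponents $b_y^{1-\kappa}$ yield
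\begin{align*}
\lambda m(x)^\kappa&\le C_1h(x)^\kappa+\sum_{y\sim x}
\big[2JLb_y+\lambda b_y^{1-\kappa}m(y)^\kappa\big]\\
&\le C_1h(x)^\kappa+(2JL+\lambda)\sum_{y\sim x}b_y .
\end{align*}
Let $\eta=m/h$. By (\ref{heq}),
$\sum_{y\sim x}b_y\le h(x)^\kappa\max\{1,\max_{y\sim x}\eta(y)\}$. Hence
Lemma \ref{Lmax} applies with $A=(C_1+2JL+\lambda)/\lambda$, and the claim
holds with $K=\lambda A^{\kappa'}$.
\end{proof}

Since $\rho(x,y)\ge|y|-|x|$, the lemma shows that, if $\ell(\xi)\le s$,
\begin{equation}\label{limsup}
\limsup_{N\to\infty}\log\pi_{\sB_N}\big(e^{\lambda|\omega(x)|^q}\big|\xi\big)
\le Kh(x)^\kappa\exp\big(s\kappa^{|x|+1}\big).
\end{equation}

\subsection{Weak compactness}

\begin{lemma}\label{Lsupp}
A probability measure obeying (\ref{mains}) is concentrated on
$\{\ell\le s\}$.
\end{lemma}

\begin{proof}
Let $s'>s$. If $N=|x|$ is large, Markov's inequality and $h\ge1$ give
\[
\mu\big(|\omega(x)|^r>h(x)\exp(s'\kappa^N)\big)\le
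\exp\big(-\tfrac\lambda2\exp(s'\kappa^{N+1})\big).
\]
By (\ref{sphere}) these probabilities are summable over $x$, and the
Borel--Cantelli lemma applies.
\end{proof}

By dominated convergence, each $\pi_\Lambda$ maps bounded continuous
functions to bounded continuous functions. So the identity
$\mu\pi_\Lambda=\mu$ passes to weak limits. Upper bounds on
$\mu(e^{\lambda|\omega(x)|^q})$ also pass to weak limits, the integrand being
continuous and positive. A family of measures for which these moments are
bounded at each $x$ is tight.

\begin{corollary}\label{Cacc}
If $\ell(\xi)\le s$, the sequence $\pi_{\sB_N}(\cdot|\xi)$ is relatively
compact, and its accumulation points lie in $\cG_s$.
\end{corollary}

\begin{proof}
By (\ref{limsup}) the sequence is tight and its accumulation points obey
(\ref{mains}). They are Gibbs fields by consistency. Now use Lemma
\ref{Lsupp}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Tbasic}(a) and \ref{Text}(a)]
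Corollary \ref{Cacc} with $\xi=0$ shows that $\cG_s\supset\cG_0\ne\emptyset$.
Let $\mu\in\cG_s$ and $f_M=\min\{M,e^{\lambda|\omega(x)|^q}\}$. The identity
$\mu=\mu\pi_{\sB_N}$ and Fatou's lemma for bounded functions give
\[
\mu(f_M)\le\int\limsup_{N\to\infty}\pi_{\sB_N}(f_M|\xi)\,\mu(\dd\xi).
\]
Using (\ref{limsup}) and letting $M\to\infty$, we get (\ref{mains}). The
converse is Lemma \ref{Lsupp}. Thus $\cG_s$ is the set of Gibbs fields
obeying (\ref{mains}). This set is tight and closed, hence compact by
Prokhorov's theorem.
\end{proof}

\subsection{Bond variables and uniqueness}

Fix $\delta>0$. For an edge $e=\langle x,y\rangle$ write
$W_e(\omega)=W_{xy}(\omega(x),\omega(y))$ and put
\[
\overline W_e(\omega)=J(1+|\omega(x)|^r+|\omega(y)|^r),\qquad
c_e=\exp(-\delta+W_e-\overline W_e).
\]
Then
\begin{equation}\label{ce}
\exp(-\delta-2\overline W_e)\le c_e\le e^{-\delta}.
\end{equation}
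Given $\mu\in\cG$, sample $\omega$ from $\mu$ and then close the edges
independently, $e$ with probability $c_e(\omega)$. Let $\tau$ be the set of
open edges. We call $(\omega,\tau)$ the \emph{bond extension} of $\mu$.

\begin{lemma}\label{Lswap}
Let $(\omega,\tau)$ and $(\omega',\tau')$ be independent bond extensions of
$\mu,\mu'\in\cG$. If all clusters of $\tau\cup\tau'$ are almost surely
finite, then $\mu=\mu'$. Moreover, for $f_1,f_2$ as in Theorem \ref{Tuniq},
\[
|\mu(f_1f_2)-\mu(f_1)\mu(f_2)|\le2\|f_1\|_\infty\|f_2\|_\infty\,
{\rm P}(\Delta_1\leftrightarrow\Delta_2\text{ in }\tau\cup\tau').
\]
\end{lemma}

\begin{proof}
Let ${\sf C}$ be the union of the clusters of $\tau\cup\tau'$ which meet
$\Delta_1$. For $\Delta_1\subset\Lambda\Subset\sV$, let $\partial\Lambda$ be
the set of edges with exactly one endpoint in $\Lambda$. Then
\[
{\rm P}({\sf C}=\Lambda\,|\,\omega,\omega')=
R(\omega_\Lambda,\omega'_\Lambda)\prod_{e\in\partial\Lambda}
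c_e(\omega)c_e(\omega'),
\]
where $R$ accounts for the edges inside $\Lambda$ and is symmetric in its two
arguments. Multiplying (\ref{spec}) by $\prod_{e\in\partial\Lambda}c_e$
replaces $W_e$ by $\delta+\overline W_e$ on $\partial\Lambda$. The result is
a function of $\omega_\Lambda$ times a function of $\omega_{\Lambda^c}$.
Hence, given ${\sf C}=\Lambda$ and both configurations off $\Lambda$, the
pair $(\omega_\Lambda,\omega'_\Lambda)$ is exchangeable. Therefore
\[
{\rm E}\big[(f_1(\omega)-f_1(\omega'))f(\omega);\ {\sf C}=\Lambda\big]=0
\]
for every bounded $f$ depending only on the spins off $\Lambda$. Taking $f=1$
and summing over $\Lambda$ gives $\mu(f_1)=\mu'(f_1)$, so $\mu=\mu'$. The
covariance equals ${\rm E}[(f_1(\omega)-f_1(\omega'))f_2(\omega)]$, and the
event ${\sf C}\cap\Delta_2=\emptyset$ contributes nothing to it.
\end{proof}

By (\ref{main}) and Jensen's inequality there is a least constant $M(J)$,
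depending also on $V,r,q$, such that
\begin{equation}\label{first}
\mu(|\omega(x)|^r)\le M(J)h(x)
\end{equation}
for all graphs with finite profile, all $x$, all $\|W\|\le J$ and all
$\mu\in\Gt$. It is nondecreasing in $J$. Put
$b(\delta)=\delta-\log(1-e^{-\delta})$.

\begin{lemma}\label{Lcond}
Let $\mu\in\Gt$, and condition its bond extension on given states of the
edges of a finite set ${\sf F}$. The conditional law $\tilde\mu$ of $\omega$
is a tempered Gibbs field of a model $(\widetilde W,V)$, where
$\widetilde W=W$ off ${\sf F}$ and $\|\widetilde W\|\le J+b(\delta)$. An edge
$e\notin{\sf F}$ is closed with conditional probability at least
$\exp(-\delta-2\tilde\mu(\overline W_e))$.
\end{lemma}

\begin{proof}
We have $\tilde\mu=\psi\mu/\mu(\psi)$ with $\psi=\prod_{e\in{\sf F}}\psi_e$,
where $\psi_e=c_e$ if $e$ is closed and $\psi_e=1-c_e$ if it is open. Hence
$\ell=0$ holds $\tilde\mu$-a.s. The conditional expectations of $\tilde\mu$
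given the spins off $\Lambda$ are
$\pi_\Lambda(f\psi|\cdot)/\pi_\Lambda(\psi|\cdot)$. These are the kernels
(\ref{spec}) with $\widetilde W_e=W_e-\log\psi_e$ for $e\in{\sf F}$. On a
closed edge, $\widetilde W_e=\delta+\overline W_e$. On an open edge,
$|\widetilde W_e-W_e|\le-\log(1-e^{-\delta})$ by (\ref{ce}). Finally,
$e\notin{\sf F}$ is closed with conditional probability $\tilde\mu(c_e)$,
which we bound by (\ref{ce}) and Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tuniq}(a)]
Take $\delta=\min\{1,\eps/4\}$, and choose $J=J_*(\eps)$ so that
\[
2J\big[1+M(J+b(\delta))\big]\le\eps/4 .
\]
For a given $\eps$ this holds for all small $J$, and for a given $J$ it holds
for all large $\eps$. So we can arrange that $J_*(\eps)\to\infty$.

Let $\mu,\mu'\in\Gt$. By Lemma \ref{Lcond} and (\ref{first}), whatever the
states of finitely many other edges, $\langle x,y\rangle$ is closed in $\tau$
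with conditional probability at least
\[
\exp\big(-\delta-2J[1+M(J+b(\delta))h_{xy}]\big)\ge\exp(-\eps h_{xy}/2).
\]
Revealing the edges one at a time, we see that $\tau$ is stochastically
dominated by $\mathbb{P}_{\eps/2}$. So is $\tau'$, and by independence
$\tau\cup\tau'$ is dominated by $\mathbb{P}_\eps$. Since $\eps<\eps_c$, Lemma
\ref{Lswap} finishes the proof.
\end{proof}

\section{Lower bounds and counterexamples}\label{S5}

\subsection{The test potentials}

We define a potential $W^\gamma$ for each $\gamma\in(0,1]$. If $\gamma<1$,
let $\sigma=1/\gamma$ and $P_{xy}=1$. If $\gamma=1$, assume that $h$ is
finite, and let $\sigma=2$ and
\[
P_{xy}=h(y)/\hat h(x),\qquad\hat h(x)=\sum_{z\sim x}h(z).
\]
The function
\[
g(t)=\int_0^tz^{-1/2}(1+z)^{1/2-\sigma}\dd z
\]
is bounded, increasing and concave. Its derivative is convex, $g'(0+)=\infty$,
and $t^\sigma g'(t)$ is increasing. Put $X(u)=(1+|u|^q)^{1/\kappa}$, so that
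$\max\{1,|u|^r\}\le X(u)\le1+|u|^r$, and
\begin{align*}
F_{xy}(u,v)&=X(u)+X(v)+X(v)\,g\Big(\frac{P_{xy}X(u)^\kappa}{X(v)}\Big)
+X(u)\,g\Big(\frac{P_{yx}X(v)^\kappa}{X(u)}\Big),\\
\Psi(u,v)&=[X(u)+X(v)]\min\{1,(uv)_+\},\\
W^\gamma_{xy}&=-F_{xy}-\Psi .
\end{align*}
Then $\|W^\gamma\|\le4+2g(\infty)$, and $W^\gamma$ is homogeneous for
$\gamma<1$. All four terms of $F_{xy}$ are nondecreasing functions of $|u|$.
For the last one this holds because $g$ is concave and $g(0)=0$.

Fix $\beta>0$ and let $\beta_1=\min\{\beta,1\}$. A probability measure $\nu$
on $\Omega$ is called \emph{boosted at} $x$ if, given all the other spins,
$|\omega(x)|$ has a density of the form
\[
p(u)=\psi(u)\exp\Big(-u^q+\beta_1\sum_{y\sim x}F_{xy}(u,\omega(y))\Big),
\qquad u>0,
\]
with a nondecreasing $\psi\ge0$, which may depend on the other spins. The
functions $\Psi(\pm u,v)$ are nondecreasing in $u>0$. Hence, in the model
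$(\beta W^\gamma,V_q)$, every Gibbs field is boosted at all vertices, and
$\pi_\Lambda(\cdot|\xi)$ is boosted at all $x\in\Lambda$. We write
$X_x=X(\omega(x))$ and associate with $\nu$ the function
\[
\varphi(x)=1/\nu\big(X_x^{-1/\gamma}\big)\in[1,\infty).
\]
It is finite without any integrability assumption on $\nu$.

\begin{lemma}\label{Llow}
There is $C_2=C_2(r,q,\gamma,\beta_1)\ge1$ such that, if $\nu$ is boosted at
$x$, then
\begin{gather}
\nu(|\omega(x)|\le a_0)\le1/4,\qquad a_0:=1/12,\label{small}\\
C_2\varphi(x)^\kappa\ge\max\{n(x)^{\kappa'},T(x)\}.\label{super}
\end{gather}
Here $T(x)=\sum_{y\sim x}\varphi(y)$ if $\gamma<1$, and
$T(x)=\hat h(x)\min_{y\sim x}\varphi(y)/h(y)$ if $\gamma=1$.
\end{lemma}

\begin{proof}
Condition on the other spins. Since $p(u)e^{u^q}$ is nondecreasing,
\[
\int_0^{a_0}p(u)\dd u\le a_0\int_0^1p(u)e^{u^q}\dd u\le3a_0,
\]
which is (\ref{small}). Next, put $U=1+u^q=X(u)^\kappa$ and
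\[
S=\Big(\sum_{y\sim x}X_y^\sigma\Big)^{1/\sigma}\ \text{ if }\gamma<1,\qquad
S=\Big(\sum_{y\sim x}P_{xy}^2/X_y\Big)^{-1}\ \text{ if }\gamma=1 .
\]
In both cases
\[
\sum_{y\sim x}P_{xy}\,g'(P_{xy}U/X_y)\ge g'(U/S).
\]
For $\gamma<1$ this follows from $g'(U/X_y)\ge(X_y/S)^\sigma g'(U/S)$, which
holds since $t^\sigma g'(t)$ increases. For $\gamma=1$ it is Jensen's
inequality, as $\sum_{y\sim x}P_{xy}=1$. Therefore
\[
\frac{\dd}{\dd U}\sum_{y\sim x}F_{xy}(u,\omega(y))\ge
\kappa^{-1}n(x)U^{-1/\kappa'}+g'(U/S).
\]
Choose $\delta_0>0$ so small that both $\kappa^{-1}\delta_0^{-1/\kappa'}$ and
$g'(\delta_0)$ exceed $2/\beta_1$, and let
$R=\delta_0\max\{n(x)^{\kappa'},S\}$. Then $p(u)e^{-u^q}$ is nondecreasing on
$\{u>0:1+u^q\le R\}$.

Suppose that $R\ge4$, and put $u_k=(kR/4)^{1/q}$. For $u\le u_1$ and
$u'\in[u_2,u_3]$ we have $p(u)\le e^{-R/4}p(u')$. Hence
$\int_0^{u_1}p(u)\dd u\le e^{-R/4}u_1/(u_3-u_2)$, and
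\[
\int_0^\infty U^{-1/\gamma}p(u)\dd u\le
\frac{e^{-R/4}}{3^{1/q}-2^{1/q}}+(4/R)^{1/\gamma}\le CR^{-1/\gamma}.
\]
For $R<4$ the last bound is trivial. Averaging over the other spins and using
Jensen's inequality, we arrive at
\[
\varphi(x)^{-\kappa}\le\nu\big(X_x^{-\kappa/\gamma}\big)\le
C_2\min\big\{n(x)^{-\kappa'},\nu(S^{-1/\gamma})\big\}.
\]

It remains to see that $\nu(S^{-1/\gamma})\le1/T(x)$. If $\gamma<1$, the
Cauchy--Schwarz inequality gives
$S^{-\sigma}\le T(x)^{-2}\sum_{y\sim x}\varphi(y)^2X_y^{-\sigma}$, and the
right-hand side has mean $1/T(x)$. If $\gamma=1$, then
$\nu(S^{-1})=\hat h(x)^{-1}\sum_{y\sim x}P_{xy}h(y)/\varphi(y)\le1/T(x)$.
\end{proof}

\begin{lemma}\label{Llow2}
Let $h$ be finite. Suppose that $\nu$ is boosted at all
$x\in\Lambda\Subset\sV$, and that $|\omega(y)|^r=h(y)$ almost surely for
$y\notin\Lambda$. Then $h\le C_3\varphi$ on $\sV$, where
$C_3=C_3(r,q,\gamma,\beta_1)\ge1$.
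\end{lemma}

\begin{proof}
Let $\eta=h/\varphi$, so that $\eta\le1$ off $\Lambda$. For every $\gamma$ we
have $T(x)\ge\hat h(x)/\max_{y\sim x}\eta(y)$. Since
$h(x)^\kappa=n(x)h(x)+\hat h(x)$, either $h(x)^\kappa\le2\hat h(x)$ or
$h(x)^\kappa\le(2n(x))^{\kappa'}$. In both cases (\ref{super}) gives the
hypothesis of Lemma \ref{Lmax} with $A=2^{\kappa'}C_2$.
\end{proof}

\subsection{Non-existence and optimality of the estimates}

\begin{proof}[Proof of Theorem \ref{Tbasic}(b)]
Take $W=W^{1/2}$, and suppose that $(\beta W,V_q)$ has a Gibbs field $\nu$.
Then (\ref{super}) holds at every vertex. It gives
$n(x)\le C_2\varphi(x)^{\kappa-1}$ and
$\sum_{y\sim x}\varphi(y)\le C_2\varphi(x)^\kappa$. So (\ref{comp}) applies
with $C=2C_2$, and $h$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Text}(b) and (c)]
For (b), let $\gamma=1/2$, $\xi(y)=\exp(s\kappa^{|y|}/r)$ and
$\nu=\pi_{\sB_N}(\cdot|\xi)$. By K\"onig's lemma there is an infinite path
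$x_0,x_1,\dots$ with $|x_k|=k$. Put $C=C_2^{1/(\kappa-1)}$. By (\ref{super}),
$[C\varphi(x_k)]^\kappa\ge C\varphi(x_{k+1})$ for $k\le N$, while
$\varphi(x_{N+1})\ge\exp(2s\kappa^{N+1})$. Hence
$C\varphi(x_k)\ge\exp(2s\kappa^k)$. Corollary \ref{Cacc} now provides
$\mu_s\in\cG_s$ with
\[
\mu_s\big(X_{x_k}^{-2}\big)\le C\exp(-2s\kappa^k),\qquad k\ge0 .
\]
The case $k=0$ shows that the family $(\mu_s)_{s>0}$ is not tight. By
Markov's inequality and the Borel--Cantelli lemma,
$\liminf_k\kappa^{-k}\log X_{x_k}\ge s$ holds $\mu_s$-a.s. If
$\log h(x)=o(\kappa^{|x|})$, it follows that $\ell=s$ holds $\mu_s$-a.s., so
$\mu_s\notin\cG_{s'}$ for $s'<s$.

In (c), as in Theorem \ref{Tuniq}(b), the potential is $W^1$. Let
$\mu\in\Gt$ be an accumulation point of $\pi_{\sB_N}(\cdot|h^{1/r})$. Lemma
\ref{Llow2} gives $\mu(X_x^{-1})\le C_3/h(x)$, and by Jensen's inequality
$\mu(X_x^\kappa)\ge(h(x)/C_3)^\kappa$.
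\end{proof}

\subsection{Non-uniqueness}

\begin{proof}[Proof of Theorems \ref{Tuniq}(b) and \ref{Thom}(a)]
Consider $(\beta W^\gamma,V_q)$ with $\gamma\in(0,1]$, and let
$\Lambda=\sB_N$. Sample $\omega$ from $\pi_\Lambda(\cdot|h^{1/r})$. Then open
the edges $e=\langle x,y\rangle\in{\sf E}_\Lambda$ independently, with
probabilities $1-\exp(-\beta\Psi_e(\omega))$, where
$\Psi_e(\omega)=\Psi(\omega(x),\omega(y))$. Let $\tau$ be the set of open
edges, and let $a=|\omega|$.

Observe that $\Psi_e(\omega)$ equals $\Psi_e(a)$ if the two signs agree, and
vanishes otherwise. Summing over the signs, we find that $(a_\Lambda,\tau)$
has density proportional to
\[
2^{k(\tau)}\prod_{e\in\tau}\big(\exp(\beta\Psi_e(a))-1\big)\,
\exp\Big(\beta\sum_{e\in{\sf E}_\Lambda}F_e(a)-\sum_{x\in\Lambda}a(x)^q\Big),
\]
where $k(\tau)$ is the number of clusters contained in $\Lambda$. Given
$(a,\tau)$, these clusters carry independent symmetric signs, and all the
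other spins are positive.

The conditional law $\nu_\tau$ of $a$ given $\tau$ is boosted at every
$x\in\Lambda$. Let $e=\langle x,y\rangle\in{\sf E}_\Lambda$ with
$h(x)\ge h(y)$. By Lemma \ref{Llow2}, Markov's inequality and (\ref{small}),
each of the events
\[
X_x^{1/\gamma}\le h(x)/(4C_3),\qquad a(x)\le a_0,\qquad a(y)\le a_0
\]
has $\nu_\tau$-probability at most $1/4$ (off $\Lambda$ we have $a\ge1$).
Thus
\[
\nu_\tau(\Psi_e)\ge\tfrac14a_0^2\big(h_{xy}/(8C_3)\big)^\gamma
=:2c\,h_{xy}^\gamma .
\]
Opening an edge lowers $k(\tau)$ by at most one. For $e\notin\tau$ and
$b=c\beta h_{xy}^\gamma$, Jensen's inequality therefore gives
\[
\frac{{\rm P}(\tau\cup\{e\})}{{\rm P}(\tau)}\ge
\frac{\nu_\tau(\exp(\beta\Psi_e))-1}2\ge\frac{\exp(2b)-1}2\ge\exp(b)-1 .
\]
So $e$ is open with probability at least $1-\exp(-b)$, whatever the states of
the other edges. Hence $\tau$ dominates $\mathbb{P}_{c\beta,\gamma}$ on
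${\sf E}_\Lambda$.

Let $f(\omega)$ be $\omega(o)$ truncated to $[-1,1]$. By the description of
the signs and by (\ref{small}),
\[
\pi_\Lambda(f|h^{1/r})={\rm E}\big[\min\{1,a(o)\};\ o\leftrightarrow\Lambda^c
\big]\ge\tfrac34a_0\,\mathbb{P}_{c\beta,\gamma}(o\leftrightarrow\infty).
\]
If $c\beta>\eps_c(\gamma)$, the right-hand side is positive, since $\sG$ is
connected. Corollary \ref{Cacc} then yields $\mu\in\Gt$ with $\mu(f)>0$. The
image of $\mu$ under $\omega\mapsto-\omega$ is a different element of $\Gt$.
\end{proof}

\subsection{Proof of Theorem \ref{Thom}(b)}

Here $C$ denotes varying constants, independent of the indices $i$ and $j$
below.

\emph{The tree.} For $0\le i<j$ put
\[
b_j=2^{j/(\kappa-1)},\qquad t_{ij}=(2^ib_j)^{1/\kappa}\le b_j,\qquad
L_{ij}=3+\big\lceil\exp\big(t_{ij}\,j^{-1/(2\kappa)}\big)\big\rceil .
\]
Divide a ray into consecutive blocks of $L_{ij}$ vertices, ordered by $j$ and
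then by $i$. Join each vertex of the block $(i,j)$ to the centers of $2^i$
new stars, each with $2^j$ leaves.

The function equal to $t_{ij}$ on the block and to $b_j$ on its stars
satisfies the hypothesis of (\ref{comp}). So $h$ is finite, and
$h\le Ct_{ij}$ on the block. By (\ref{heq}), $h\ge b_j$ at the centers, and
hence $h\ge t_{ij}$ on the block. For every $\eps>0$ we have
$\sum_{i,j}L_{ij}\exp(-\eps t_{ij})<\infty$. Thus, $\mathbb{P}_\eps$-a.s.,
only finitely many edges of the ray are closed, and $\eps_c=0$.

\emph{Integrating out the stars.} Let $W$ be homogeneous with $\|W\|\le J$,
and let $\chi_j$ be the law of the central spin of an isolated star with
$2^j$ leaves. Each leaf multiplies its density by a factor whose logarithm is
at most $C(1+|v|^r)$ in modulus. The computation of Lemma \ref{Lone} thus
gives, with $\lambda=a_V/2$,
\[
\log\chi_j(e^{\lambda|v|^q})\le C2^{j\kappa'}=Cb_j^\kappa .
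\]
By (\ref{el}), $J|v|^r\le Cb_j+b_j^{1-\kappa}\lambda|v|^q$, so Jensen's
inequality yields $\log\chi_j(e^{J|v|^r})\le Cb_j$. Consequently,
$z_j(u)=\int e^{-W(u,v)}\chi_j(\dd v)$ obeys $|\log z_j(u)|\le J|u|^r+Cb_j$.

For fixed $j$ and $0\le i\le j$, let $\chi_{ij}$ be the probability measure
with density $z_j^{2^i}\exp(-V-\Phi_i)$, where $\Phi_i$ is a constant. The
bound on $z_j$ and Young's inequality give $\Phi_0\ge-Cb_j$ and
$\Phi_j\le C2^jb_j$. By the Cauchy--Schwarz inequality,
\[
\log\chi_{ij}(e^{V/4})\le\tfrac12\Phi_{i+1}-\Phi_i+C,\qquad i<j .
\]
Divide by $2^i$ and sum over $i<j$. The right-hand sides telescope to at most
$Cb_j$. Hence there is $i=i(j)<j$ for which, with $t=t_{ij}$,
\begin{equation}\label{good}
\log\chi_{ij}(e^{V/4})\le Ct^\kappa/j .
\end{equation}
In particular, $\chi_{ij}(|u|^r)\le Ct$. Note also that
$t^{\kappa-1}\ge2^{j/\kappa}\ge j/C$.

\emph{Cutting the ray.} Let $\mu\in\Gt$ and $\delta=1$. Take $\tilde\mu$ as
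in Lemma \ref{Lcond}, with ${\sf F}$ consisting of edges of the ray. Let $x$
be an inner vertex of the block $(i(j),j)$, and let $x^\pm$ be its neighbors
on the ray. Given the other spins of the ray, the $\tilde\mu$-law $\nu$ of
$\omega(x)$ is proportional to $e^{-Q}\chi_{ij}$, where
\[
|Q(u)|\le C(1+|u|^r+|\omega(x^-)|^r+|\omega(x^+)|^r).
\]
Applying Jensen's inequality twice, we get
\[
\nu(V/4)\le\log\chi_{ij}(e^{V/4})+\nu\Big(\log\frac{\dd\nu}{\dd\chi_{ij}}\Big)
\le\log\chi_{ij}(e^{V/4})+\nu(|Q|)+\chi_{ij}(|Q|).
\]
Average this over $\tilde\mu$, and use (\ref{good}) and (\ref{first}). It
follows that $\tilde\mu(|\omega(x)|^q)\le C(t^\kappa/j+t)\le Ct^\kappa/j$.

By Lemma \ref{Lcond}, each of the $L_{ij}-3$ edges between inner vertices of
the block is then closed in both of two independent bond extensions with
probability at least $\exp(-Ctj^{-1/\kappa})$, whatever the states of the
preceding ones. Since
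\[
(L_{ij}-3)\exp(-Ctj^{-1/\kappa})\to\infty\qquad(j\to\infty),
\]
almost surely infinitely many edges of the ray are closed in both. All
clusters of $\tau\cup\tau'$ are therefore finite, and Lemma \ref{Lswap} gives
uniqueness. \qed

\section{Graphs satisfying the criteria}\label{S6}

\subsection{The families of graphs and the main statements}

The profile is an infinitely nested radical, and the first statement is akin
to the classical convergence test for such expressions \cite{He}.

\begin{theorem}\label{Tgrowth}
If $\sum_N\kappa^{-N}\log|\sB_N|<\infty$, then $h$ is finite and
$\log h(x)=o(\kappa^{|x|})$. If $h$ is finite, then
$\sup_N\kappa^{-N}\log|\sB_N|<\infty$.
\end{theorem}

Consider a tree in which every vertex at depth $N$ has $d_N\ge1$ children. By
(\ref{heq}), $\log h(o)\ge\sum_N\kappa^{-N-1}\log d_N$, so here the first
condition is also necessary. For example, if $d_N=\lceil\exp(b^N)\rceil$ with
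$b>1$, then all the models have Gibbs fields if and only if $q>br$.

For uniqueness we use the quantity
\[
\Gamma(\sG)=\limsup_{N\to\infty}\ \max\Big\{\frac1N\sum_{x\in A}\log n(x):\
A\ni o\text{ connected},\ |A|=N\Big\}.
\]
Its finiteness is a variant of the temperedness of graphs used in \cite{KK}.

\begin{theorem}\label{Tanimal}
Let $\Gamma(\sG)<\Gamma<\infty$. Then, for every $\kappa>1$, the profile is
finite and $\eps_c\ge\eps_0$, where $\eps_0>0$ depends only on $\Gamma$ and
$\kappa$.
\end{theorem}

\begin{proposition}\label{Pex}
{\rm(a)} Suppose that, for some $\upsilon>0$ and $n_*\ge1$, any two distinct
vertices of degree greater than $n_*$ satisfy
$\rho(x,y)\ge\upsilon\log\max\{n(x),n(y)\}$. Then
$\Gamma(\sG)\le\log n_*+2/\upsilon$.

{\rm(b)} Join two points of a homogeneous Poisson process in $\mathbb{R}^d$
whenever their distance is at most $R$. There is a non-random constant which,
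almost surely, bounds $\Gamma(\sG)$ for every infinite component $\sG$ of
this graph.
\end{proposition}

Part (a) covers the repulsive graphs of \cite[Theorem 5.2]{KKP}, where the
repulsion carries an extra power of $\log\log$. So on these graphs, and on
Poisson geometric graphs, every model has a unique tempered Gibbs field at
weak coupling. In the Poisson case the bound on the coupling is non-random.
This applies in particular to $W(u,v)=-Juv$ with a quartic $V$.

\subsection{A bound on the profile}

Let $D(k,x)$ be the largest degree in $\sB(k,x)$.

\begin{lemma}\label{Lprof}
For every $x$, we have
$\log h(x)\le\sum_{k\ge0}\kappa^{-k-1}\log(2D(k,x))$.
\end{lemma}

\begin{proof}
The bound holds for $h_0$. It passes from $h_N$ to $h_{N+1}$ because
\[
\kappa\log h_{N+1}(x)\le\log(2n(x))+\max_{y\in\sB(1,x)}\log h_N(y),
\]
and $D(k,y)\le D(k+1,x)$ for $y\in\sB(1,x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tgrowth}]
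Since $D(k,x)\le|\sB_{|x|+k+1}|$, the lemma gives
\[
\kappa^{-|x|}\log h(x)\le\sum_{N>|x|}\kappa^{-N}\log(2|\sB_N|).
\]
This proves the first claim. The second follows from (\ref{sphere}).
\end{proof}

\subsection{Proof of Theorem \ref{Tanimal} and Proposition \ref{Pex}}

\begin{proof}[Proof of Theorem \ref{Tanimal}]
For all sufficiently large finite connected sets $A\ni o$,
\begin{equation}\label{an}
\sum_{x\in A}\log n(x)\le\Gamma|A| .
\end{equation}
Taking geodesics for $A$, we get $\log n(x)=O(|x|)$, so $h$ is finite by
Lemma \ref{Lprof}. For large $N$, the simple random walk from $o$ follows any
given simple path of length $N$ with probability at least $e^{-\Gamma(N+1)}$.
Hence there are at most $e^{\Gamma(N+1)}$ such paths.

Choose $c_0$ with $k+1\le c_0\kappa^{k/2}$ for all $k\ge0$, and let
$L=10c_0\Gamma$. Call $z$ a \emph{hub} if $\log n(z)\ge L$. For a hub, let
$R_z$ be the largest integer with $L\kappa^{R_z/2}\le\log n(z)$. Then
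\begin{equation}\label{Rz}
R_z+1\le\log n(z)/(10\Gamma).
\end{equation}
Call a vertex \emph{heavy} if it lies in $\sB(R_z,z)$ for some hub $z$, and
call an edge \emph{light} if neither endpoint is heavy. If $x$ is not heavy,
then $\log D(k,x)\le L\kappa^{k/2}$ for all $k$. By Lemma \ref{Lprof},
$h(x)\le M_0$ for such $x$, with $M_0=M_0(\Gamma,\kappa)$. So a light edge is
open with $\mathbb{P}_\eps$-probability at most $2\eps M_0$.

Suppose that the cluster of $o$ is infinite. Open in addition all the edges
which are not light. For large $N$, take a path $\vartheta$ of length $N$
from $o$ which is a geodesic of the resulting open subgraph. Any two vertices
of $\sB(R_z,z)$ are joined by an open path of length at most $2R_z$. Hence at
most $2R_z+2$ edges of $\vartheta$ have an endpoint in this ball.

Choose a finite set $Z$ of hubs whose balls meet $\vartheta$ and cover its
heavy vertices, and put $\Sigma=\sum_{z\in Z}(R_z+1)$. Joining each $z\in Z$
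to $\vartheta$ by a shortest path, we obtain a connected set with at most
$N+1+\Sigma$ vertices. By (\ref{an}) and (\ref{Rz}),
$10\Sigma\le N+1+\Sigma$, and so $2\Sigma\le N/2$. Thus $\vartheta$ has at
least $N/2$ light edges, all of them open in the original configuration. For
$2\eps M_0<e^{-2\Gamma}$ we conclude that
\[
\mathbb{P}_\eps(o\leftrightarrow\infty)\le
e^{\Gamma(N+1)}(2\eps M_0)^{N/2}\to0\qquad(N\to\infty).
\]
As $\sG$ is connected, all clusters are then almost surely finite.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pex}]
(a) The claim is clear if at most one vertex has degree greater than $n_*$.
Otherwise, adding a fixed finite connected set to $A$ does not affect the
$\limsup$, so we may assume that $A$ contains two such vertices. For $x\in A$
with $n(x)>n_*$, put $t_x=\frac\upsilon2\log n(x)$. The balls
$\{y:\rho(x,y)<t_x\}$ are pairwise disjoint, and none of them contains $A$.
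Since $A$ is connected, the ball around $x$ contains at least $t_x$ of its
vertices. Hence $\sum_xt_x\le|A|$, which gives the bound.

(b) This is a greedy animal estimate, cf.\ \cite{CGGK}. Tile $\mathbb{R}^d$
by cubes of side $R$, and call two cubes adjacent if their closures meet. Let
$m=3^d$, let $N_j$ be the number of points in the cube $j$, and put
$Y_j=N_j\log(mN_j)$, with $Y_j=0$ for an empty cube. The $Y_j$ are
nonnegative and i.i.d., and ${\rm E}\,e^{Y_j/2}<\infty$.

The sum of $\log n(x)$ over the points of $A$ in a cube is at most the
largest $Y_j$ in this cube and the adjacent ones. Hence, for a connected
$A\ni o$ with $|A|=N$,
\[
\sum_{x\in A}\log n(x)\le m\sum_{j\in I}Y_j
\]
for some connected set $I$ of $mN$ cubes containing the cube of $o$. A given
cube belongs to at most $m^{2k}$ connected sets of $k$ cubes. The probability
that $\sum_{j\in I}Y_j>Bk$ for one of them is at most
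$(m^2e^{-B/2}{\rm E}\,e^{Y_j/2})^k$. For a large constant $B$ this is
summable in $k$. By the Borel--Cantelli lemma, applied to every cube, almost
surely $\Gamma(\sG)\le m^2B$ for all choices of the component and the root.
\end{proof}

\end{document}
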